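\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\C{{\mathcal C}}
\newcommand\W{{\mathcal W}}
\newcommand\F{{\mathbb F}}
\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\alg{{\mathbb A}}
\newcommand\Zu{{\mathbf u}}
\newcommand\Zv{{\mathbf v}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title{The number of simple eigenvalues of a vertex-transitive graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximum number of simple eigenvalues of a vertex-transitive graph on $n$ vertices is $(1+o(1))\min\{n_2,(3n^2/4)^{1/3}\}$, where $n_2$ is the largest power of $2$ dividing $n$. We also prove that every connected vertex-transitive graph has vertex-transitive covers of arbitrarily large girth with exactly the same simple eigenvalues. The same construction answers a question of Guo and Mohar on cubic graphs.
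\end{abstract}

\section{Introduction}

Symmetry forces eigenvalues to repeat. In a vertex-transitive graph, every simple eigenvalue has an eigenvector with entries $\pm1$, and this vector splits the graph into two blocks of imprimitivity. Two questions arise. How many simple eigenvalues can such a graph have? And how far does a non-trivial simple eigenvalue restrict its structure?

The first question goes back to Petersdorf and Sachs \cite{PS70}. Let $s(n)$ be the maximum number of simple eigenvalues of a vertex-transitive graph on $n$ vertices, and let $n_2$ be the largest power of $2$ dividing $n$. Petersdorf and Sachs showed that $s(n)=1$ for odd $n$. Sachs and Stiebitz studied the problem in a series of papers \cite{SS81a,SS81b,SS82}, proving that $s(n)\le n_2$ and constructing graphs which attain this bound; see also \cite[Section 2.3]{LZ}. Related bounds were given by Godsil and McKay \cite{GM80} and by Rowlinson \cite{R83}. To our knowledge, the order of magnitude of $s(n)$ has not been determined when $n_2$ is large, for instance when $n$ is a power of $2$.

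The second question was taken up for cubic graphs by Guo and Mohar \cite{GM}, with the expectation that the examples would be few enough to describe. They showed that if $1$ is a simple eigenvalue of a cubic vertex-transitive graph, then each of the two blocks induces $m$ cycles of a common length $k$, and they called such a graph of \emph{type $C(m,k)$}. Among graphs without multiple edges, they found infinitely many examples with $k=3$ and left open whether there are infinitely many for any other $k$.

In this paper we settle the first question asymptotically. As $n\to\infty$ through all positive integers,
\begin{equation}\label{eq:main}
s(n)=(1+o(1))\min\Bigl\{\,n_2,\ \bigl(\tfrac34n^2\bigr)^{1/3}\Bigr\}.
\end{equation}
The upper bound is a short trace computation. To meet it, the simple eigenvalues must occupy almost all integers of one parity in an interval, and must account for almost all of the sum of the squares of the non-trivial eigenvalues. We construct abelian Cayley graphs which do this, using Boolean functions, spreads and a packing argument.

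For the second question, we show that simple eigenvalues force no short cycles at all: every connected vertex-transitive graph has vertex-transitive covers of arbitrarily large girth with the same simple eigenvalues. For example, the hexagonal prism has the simple eigenvalues $3,1,-1,-3$, so there are cubic vertex-transitive graphs of arbitrarily large girth in which all four are simple. The covers can also be made to keep the cycles of the two blocks intact. This gives infinitely many graphs of type $C(\cdot,k)$ for every $k$ for which there is at least one, and in particular whenever $4\nmid k$. The closest earlier results concern explicit families: those of \cite{GM}, and the covers of the cube with an eigenvalue of multiplicity three found by van Dam, Koolen and Park \cite{DKP}.

Section~\ref{sec:upper} recalls the basic facts about eigenvectors and proves the upper bound in \eqref{eq:main}. Section~\ref{sec:lower} proves the lower bound, using a result on Boolean functions whose proof is in Appendix~\ref{app:walsh}. Section~\ref{sec:covers}, which is independent of Section~\ref{sec:lower}, constructs the covers. Section~\ref{sec:cubic} applies them to cubic graphs.

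\section{Eigenvectors and upper bounds}\label{sec:upper}

All graphs are finite and have no loops or multiple edges. Logarithms are natural. Let $X$ be a vertex-transitive graph of degree $d$ on $n$ vertices, with adjacency matrix $A$. If $X$ has a simple eigenvalue, then $X$ is connected, since its components are isomorphic.

Let $\lambda$ be a simple eigenvalue. Every automorphism maps an eigenvector $\Zv_\lambda$ to $\pm\Zv_\lambda$, so we may scale $\Zv_\lambda$ to have entries $\pm1$. The edge signs
\[
\eps_\lambda(xy)=\Zv_\lambda(x)\Zv_\lambda(y)
\]
are invariant under $\Aut(X)$, and at every vertex $x$ we have
\begin{equation}\label{eq:ps}
\lambda=\sum_{y\sim x}\eps_\lambda(xy).
\end{equation}
In particular, $\lambda$ is an integer and $\lambda\equiv d\pmod2$, as observed in \cite{PS70}. We include the short proof of the following known bound.

\begin{theorem}[Sachs and Stiebitz]\label{thm:SS}
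The graph $X$ has at most $n_2$ simple eigenvalues.
\end{theorem}

\begin{proof}
Fix a vertex $o$ and choose signs so that $\Zv_\lambda(o)=1$. Then $\gamma\mapsto\Zv_\lambda(\gamma o)$ is a homomorphism $\Aut(X)\to\{\pm1\}$ which determines $\Zv_\lambda$. Let $K$ be the intersection of the kernels of these homomorphisms. The quotient $\Aut(X)/K$ is elementary abelian, say of order $2^r$, so there are at most $2^r$ of them. Since $K$ contains the stabilizer of $o$, the number $2^r$ divides $n$.
\end{proof}

The second bound comes from the trace of $A^2$; compare the multiplicity bound for cubelike graphs in \cite[Section 8]{AG}.

\begin{proposition}\label{prop:upper}
The graph $X$ has at most $(3d(n-d))^{1/3}+2\le(3n^2/4)^{1/3}+2$ simple eigenvalues.
\end{proposition}

\begin{proof}
Let $\lambda_1<\dots<\lambda_t$ be the simple eigenvalues other than $d$. We may assume $t\ge1$. Since $\lambda_j-\lambda_i\ge2(j-i)$ for $i<j$,
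\[
nd-d^2\ \ge\ \sum_i\lambda_i^2\ \ge\ \frac1t\sum_{i<j}(\lambda_j-\lambda_i)^2\ \ge\ \frac{t^3-t}{3}\ \ge\ \frac{(t-1)^3}{3}.\qedhere
\]
\end{proof}

\section{Abelian Cayley graphs having many simple eigenvalues}\label{sec:lower}

The \emph{Walsh transform} and the \emph{Walsh coefficients} of $f\colon\F_2^r\to\re$ are
\[
\W f(u)=\sum_x f(x)(-1)^{u\cdot x}\qquad\text{and}\qquad\hat f(u)=2^{-r}\,\W f(u).
\]
Thus $\W\W f=2^rf$. We write $\|f\|^2=2^{-r}\sum_xf(x)^2=\sum_u\hat f(u)^2$. A function is \emph{Boolean} if its values are $\pm1$. We first reduce our problem to one about Walsh transforms of bounded integer functions, and then solve that problem.

\subsection{Graphs with a given quotient}

\begin{lemma}\label{lem:graph}
Let $n=Nb$ be sufficiently large, where $N=2^r$ and $b\ge3$. Let $q\colon\F_2^r\to\{0,\dots,b-1\}$ satisfy $q(0)=0$. Then there is a Cayley graph of $\F_2^r\times\ints_b$ whose spectrum consists of the $N$ numbers $\W q(u)$ and $n-N$ further eigenvalues, of which at most $9N/\log^2n$ exceed $2\sqrt n\log n$ in absolute value.
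\end{lemma}

\begin{proof}
Let $P=\{1,\dots,\lfloor(b-1)/2\rfloor\}\subset\ints_b$. Independently for each $x\in\F_2^r$, choose a uniformly random subset $P_x\subseteq P$ of size $\lfloor q(x)/2\rfloor$. Let $S_x=P_x\cup-P_x$, with $0$ added if $q(x)$ is odd. The set $\{(x,t): t\in S_x\}$ is closed under inverses and does not contain the identity. Its Cayley graph has the eigenvalues
\[
\lambda(u,j)=\sum_x(-1)^{u\cdot x}\sum_{t\in S_x}\cos\frac{2\pi jt}{b}\qquad(u\in\F_2^r,\ j\in\ints_b),
\]
and $\lambda(u,0)=\W q(u)$.

Let $j\ne0$. The sum of $\cos(2\pi jt/b)$ over $P\cup-P$ has absolute value at most $2$. Hence the expectation $e_j(x)$ of the inner sum satisfies $|e_j(x)|\le3$, and
\[
\sum_{j\ne0}\sum_u\bigl(\mathbb E\lambda(u,j)\bigr)^2=\sum_{j\ne0}N\sum_xe_j(x)^2\le9nN.
\]
So at most $9N/\log^2n$ of these expectations exceed $\sqrt n\log n$ in absolute value.

Up to an additive constant, $\lambda(u,j)$ is a sum of at most $n/2$ terms in $[-2,2]$, drawn in independent samples without replacement. Hoeffding's inequality applies to such sums \cite[Theorems 2 and 4]{H63}, and gives
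\[
\Pr\bigl(|\lambda(u,j)-\mathbb E\lambda(u,j)|>\sqrt n\log n\bigr)\le2\exp\bigl(-\tfrac14\log^2n\bigr).
\]
For large $n$, some outcome avoids all of these events.
\end{proof}

\subsection{Walsh transforms with many unrepeated values}

The following theorem is proved in Appendix~\ref{app:walsh}.

\begin{theorem}\label{thm:walsh}
Let $\mu$ be a probability measure on $[0,\infty)$ with $\int x^2\,d\mu=1$. There are Boolean functions $g_r$ on $\F_2^r$ such that the distribution of $2^{r/2}|\hat g_r(u)|$, for uniformly random $u$, converges weakly to $\mu$ as $r\to\infty$.
\end{theorem}

This controls the coefficients only approximately, and says nothing about which of them are equal. The next proposition supplies the exact information that we need.

\begin{proposition}\label{prop:packing}
Let $0<\rho\le1$ and $0<\eta<\frac1{10}$. For every sufficiently large $N=2^r$, there is a function $f\colon\F_2^r\to\ints$ with
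\[
\max_x|f(x)|\le(1+\eta)\sqrt{\rho^3N/3}
\]
such that $\W f$ takes at least $(1-6\eta)\rho N$ values exactly once.
\end{proposition}

\begin{proof}
Let $a=\sqrt{3/\rho}$. Let $\mu$ have mass $\rho$ spread uniformly on $[0,a]$ and mass $1-\rho$ at $0$. Its second moment is $1$. Take $g=g_\ell$ from Theorem~\ref{thm:walsh} and put $L=2^\ell$. Write
\begin{equation}\label{eq:xi}
\frac{\rho\sqrt L}{a}\,\W g(u)=\kappa(u)\xi(u),\qquad\kappa(u)\in\{\pm1\},\quad\xi(u)\ge0.
\end{equation}
Since $\mu$ has no atoms in $(0,\infty)$, we have
\begin{equation}\label{eq:density}
\#\{u:\xi(u)\in I\}=|I|+o(L)\qquad(\ell\to\infty),
\end{equation}
uniformly over intervals $I\subseteq[\eta\rho L,\rho L]$. Fix one sufficiently large $\ell$ of each parity, depending only on $\rho$ and $\eta$. For large $r$ we may then write $N=LM^2$, where $M=2^m$ is much larger than $L$.

\medskip\noindent
{\bf Step 1: choosing integers.}
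For integers $0\le t<M/2$, put $\tau_t=1-2\eta t/M$. To each pair $(t,u)$ we assign a positive odd integer $\nu(t,u)$ such that
\begin{equation}\label{eq:slot}
\lfloor\nu(t,u)/M\rfloor=\lfloor\tau_t\xi(u)\rfloor\qquad\text{and}\qquad\nu(t,u)\equiv\kappa(u)(2t+1)\pmod{2L}.
\end{equation}
Call the intersection of an interval $[jM,(j+1)M)$ with an odd residue class modulo $2L$ a \emph{box} of \emph{level} $j$. Each box has $M/(2L)$ elements, and \eqref{eq:slot} sends each pair to one box. Within a box, we give distinct elements to the pairs sent there until only one element is left. We give that last element to all remaining pairs.

Let $j$ be an integer with $\eta\rho L\le j\le(1-\eta)\rho L$. The interval $[j+1,\,j/(1-\eta)]$ has length at least $\eta j+\eta^3\rho L-1$. By \eqref{eq:density}, it contains $\xi(u)$ for at least $\eta j$ vectors $u$. For such a vector, $\xi(u)\ge j+1$ and $(1-\eta)\xi(u)\le j$, and the numbers $\tau_t\xi(u)$ decrease in equal steps of size at most $2\eta j/((1-\eta)M)$. They therefore lie in $[j,j+1)$ for at least
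\[
\frac{(1-\eta)M}{2\eta j}-2
\]
consecutive values of $t$. Any $L$ consecutive values of $t$ give every odd residue once in \eqref{eq:slot}. So each box of level $j$ receives at least $(1-\eta)M/(2L)-3L$ pairs.

For large $M$, it follows that at least $(1-2\eta)M/(2L)$ elements of each such box are used exactly once. There are $L$ boxes on each level and at least $(1-3\eta)\rho L$ such levels. Hence $\nu$ takes at least $(1-5\eta)\rho LM/2$ values exactly once.

\medskip\noindent
{\bf Step 2: functions on $\F_2^\ell$.}
Let $c_t(u)=\kappa(u)\nu(t,u)$ and $F_t=L^{-1}\W c_t$, so that $\W F_t=c_t$. By \eqref{eq:slot}, $c_t$ is constant modulo $L$, so $F_t$ has integer values. Also $|c_t(u)-M\tau_t\kappa(u)\xi(u)|\le M$ for all $u$. Applying $L^{-1}\W$ and using \eqref{eq:xi}, we obtain
\[
\Bigl|F_t(x)-\tau_t\frac{\rho\sqrt N}{a}\,g(x)\Bigr|\le M.
\]
Here $\rho\sqrt N/a=\sqrt{\rho^3N/3}$, and $M=\sqrt{N/L}\le\eta\sqrt{\rho^3N/3}$ since $L$ is large. Thus $F_t$ satisfies the bound required of $f$.

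Label the $M$ functions $\pm F_t$ as $G_\omega$, where $\omega$ ranges over the field $\F_M$. Then $\sum_\omega G_\omega=0$. The $LM$ numbers $\W G_\omega(u)$ are odd, and at least $(1-5\eta)\rho LM$ of them are unrepeated.

\medskip\noindent
{\bf Step 3: assembling along a spread.}
We place these functions on the lines through the origin of $\F_M^2$, as in Dillon's construction of bent functions \cite{D74}. Identify $\F_2^r$ with $\F_2^\ell\times\F_M\times\F_M$. We use the pairing $u\cdot x+\Tr(yy'+zz')$ in place of the dot product, which only permutes the values of the Walsh transform. Let $e_0,\dots,e_{m-1}$ be a basis of $\F_M$ over $\F_2$, and define
\[
f(x,y,z)=\sum_{\omega\in\F_M}G_\omega(x)\,\one[y=\omega z]+\sum_{i=0}^{m-1}2^i\,\one[(x,y,z)=(0,e_i,0)].
\]
If $y=z=0$, then $f(x,y,z)=0$. At every other point at most one term is non-zero. So $f$ satisfies the required bound.

The function $\delta(y')=\sum_i2^i(-1)^{\Tr(e_iy')}$ is injective on $\F_M$, and $|\delta(y')|<M$. Summing over each line gives
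\[
\W f(u,y',z')=\begin{cases}M\,\W G_{z'/y'}(u)+\delta(y'),&\text{if }y'\ne0,\\ M-1,&\text{if }y'=0.\end{cases}
\]
An integer of the form $Mc+\delta(y')$ with $c$ odd determines both $c$ and $y'$. Therefore $\W f$ takes at least
\[
(1-5\eta)\rho LM(M-1)-1\ \ge\ (1-6\eta)\rho N
\]
values exactly once.
\end{proof}

\subsection{The maximum number of simple eigenvalues}

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
s(n)=(1+o(1))\min\bigl\{n_2,\ (3n^2/4)^{1/3}\bigr\}.
\]
The same formula holds for the maximum over Cayley graphs of abelian groups of order $n$.
\end{theorem}

\begin{proof}
Let $\sigma$ denote the minimum. The upper bound follows from Theorem~\ref{thm:SS} and Proposition~\ref{prop:upper}. For the lower bound, let $n$ be large. If $n$ is odd, the cycle of length $n$ suffices.

Suppose that $2\le n_2\le\log n$. Put $N=n_2=2^r$ and $h=\lceil3\sqrt n\log n\rceil$. Let $q$ take the values $h,2h,\dots,2^{r-1}h$ on a basis of $\F_2^r$ and vanish elsewhere. These values are less than $n/N$, and the numbers $\W q(u)$ are distinct odd multiples of $h$. Since $9N/\log^2n<1$, all $N$ of them are simple eigenvalues of the graph in Lemma~\ref{lem:graph}.

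Suppose now that $n_2>\log n$, and fix $0<\eta<\frac1{10}$. Let $N$ be the least power of $2$ with $N\ge\sigma$. Then $N$ divides $n$, $N<2\sigma$, and $N\to\infty$. Also $b=n/N\ge n^{1/3}/2$. Choose an integer multiple $\rho$ of $\eta$ with
\[
(1-4\eta)\sigma/N\le\rho\le(1-2\eta)\sigma/N.
\]
Only finitely many values of $\rho$ can occur, so Proposition~\ref{prop:packing} provides a function $f$ for all large $n$. Let $B=\max_x|f(x)|$. Then $1\le B\le\sqrt N$, and $\sigma^3\le3n^2/4$ gives
\[
B\le(1+\eta)(1-2\eta)\frac{\sqrt{\sigma^3/3}}{N}\le(1-\eta)\frac b2\le\frac{b-1}{2}.
\]
Put $h=\lfloor(b-1)/(2B)\rfloor$, so that $h\ge(b-1)/(4\sqrt N)$. Define $q(0)=0$ and $q(x)=h(f(x)+B)$ for $x\ne0$. Then $0\le q\le b-1$, and we take the graph given by Lemma~\ref{lem:graph}.

For $u\ne0$ we have $\W q(u)=h\bigl(\W f(u)-f(0)-B\bigr)$. So $\W q$ takes at least $(1-6\eta)\rho N-2$ values exactly once. These are multiples of $h$, so the number of them with absolute value at most $2\sqrt n\log n$ is at most
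\[
\frac{4\sqrt n\log n}{h}+1=O\Bigl(\frac{N\log n}{\sqrt b}\Bigr)+1=o(N).
\]
At most $9N/\log^2n$ of the others coincide with one of the further eigenvalues. The rest are simple eigenvalues, and there are at least $(1-10\eta-o(1))\sigma$ of them. Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

\section{Covers having the same simple eigenvalues}\label{sec:covers}

We now keep the degree fixed. Let $X$ be a connected graph, let $\Gamma\le\Aut(X)$ be vertex-transitive, and let $\Lambda$ be the set of simple eigenvalues of $X$. We allow a family $\C$ of cycles which the covers are to leave intact. It may be empty, and it is subject to one assumption:
\begin{itemize}
\item[\bf(A)] The cycles in $\C$ are vertex-disjoint and are permuted by $\Gamma$. For each $\lambda\in\Lambda$, the sign $\eps_\lambda$ is constant along each of them.
\end{itemize}

\subsection{The quadratic form of a simple eigenvalue}

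We work over the field $\alg$ of real algebraic numbers, over which symmetric matrices are diagonalizable. A \emph{cochain} is an $\alg$-valued function $\theta$ on the arcs of $X$ with $\theta(y,x)=-\theta(x,y)$. We extend it additively to oriented cycles and to integer combinations of arcs. Let $Z$ be the space of cochains with $\theta(C)=0$ for all $C\in\C$. It contains the space $B$ of \emph{gradients} $\nabla h(x,y)=h(y)-h(x)$, and $\Gamma$ acts on $H=Z/B$.

For a real antisymmetric function $\theta$ on the arcs, let $A_\theta$ be the Hermitian matrix with entry $e^{{\rm i}\theta(x,y)}$ when $x\sim y$, and $0$ elsewhere. Adding a gradient to $\theta$ conjugates $A_\theta$ by a diagonal unitary matrix. Up to a constant factor, the form in the next lemma is the Hessian of the eigenvalue $\lambda$ as a function of $\theta$. This Hessian was studied by Berkolaiko \cite{B13} and Colin de Verdi\`ere \cite{CdV13}, and the decomposition in the proof follows the latter.

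\begin{lemma}\label{lem:form}
For each $\lambda\in\Lambda$ there is a non-degenerate $\Gamma$-invariant quadratic form $Q_\lambda$ on $H$ with the following property. If $\theta\in Z$ and $Q_\lambda(\theta+B)\ne0$, then $\det(\lambda I-A_{t\theta})$ is not identically zero as a function of $t\in\re$.
\end{lemma}

\begin{proof}
The bilinear form
\[
\beta(\theta,\theta')=\sum_{xy\in E(X)}\eps_\lambda(xy)\,\theta(x,y)\,\theta'(x,y)
\]
on all cochains is non-degenerate and $\Gamma$-invariant. By {\bf(A)}, the unit flows around the cycles in $\C$ are pairwise $\beta$-orthogonal and non-isotropic, and $Z$ is their $\beta$-orthogonal complement. So $\beta$ is non-degenerate on $Z$.

Let $D$ be the diagonal matrix with diagonal $\Zv_\lambda$, and let $L_0=D(\lambda I-A)D$. By \eqref{eq:ps}, we have $\beta(\nabla h,\nabla h')=h^TL_0h'$. Since $\lambda$ is simple, the kernel of $L_0$ consists of the constant vectors, so $\beta$ is non-degenerate on $B$. Let $H_\lambda$ be the $\beta$-orthogonal complement of $B$ in $Z$. Then $Z=B\oplus H_\lambda$, and $\beta$ is non-degenerate on $H_\lambda$. We define $Q_\lambda(\theta+B)=\beta(\theta,\theta)$ for $\theta\in H_\lambda$.

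For the last assertion we may assume $\theta\in H_\lambda$. Then $\sum_{y\sim x}\eps_\lambda(xy)\theta(x,y)=0$ at every vertex $x$. With $L_t=D(\lambda I-A_{t\theta})D$, we get
\[
(L_t\one)(x)=\sum_{y\sim x}\eps_\lambda(xy)\bigl(1-e^{{\rm i}t\theta(x,y)}\bigr)=\frac{t^2}{2}\sum_{y\sim x}\eps_\lambda(xy)\,\theta(x,y)^2+O(t^3).
\]
In an orthonormal basis beginning with $\one/\sqrt n$, the first row and column of $L_t$ are therefore $O(t^2)$, and the corner entry is $t^2\beta(\theta,\theta)/n+O(t^3)$. Hence
\[
\det L_t=\frac{t^2}{n}\,\beta(\theta,\theta)\det\bigl(L_0|_{\one^\perp}\bigr)+O(t^3),
\]
and the coefficient of $t^2$ is non-zero.
\end{proof}

The forms $Q_\lambda$ are indefinite in general. The key point is that an invariant form is either definite or zero on an irreducible subspace.

\begin{lemma}\label{lem:definite}
Let $z$ be a cycle of $X$ not in $\C$. There is a $\Gamma$-invariant subspace $W\subseteq H$ on which every $Q_\lambda$ $(\lambda\in\Lambda)$ is definite and on which the functional $\theta\mapsto\theta(z)$ is non-zero.
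\end{lemma}

\begin{proof}
Some edge of $z$ lies on no cycle of $\C$, so the functional is non-zero on $H$. It is thus non-zero on some irreducible $\alg\Gamma$-submodule $U$ of $H$. Fix an invariant inner product on $H$. An invariant quadratic form is represented by a self-adjoint operator commuting with $\Gamma$, and on $U$ such an operator is a scalar. So for every $\varphi\in\Hom_\Gamma(U,H)$ we have
\[
Q_\lambda(\varphi u)=q_\lambda(\varphi)\langle u,u\rangle\qquad(u\in U),
\]
where $q_\lambda$ is a quadratic polynomial in $\varphi$.

The space $H$ is the direct sum of the eigenspaces of the operator representing $Q_\lambda$. These are submodules with non-zero eigenvalues, and one of them contains a copy of $U$. Thus $q_\lambda$ is not the zero polynomial. Since $\alg$ is infinite, we can choose $\varphi$ so that all $q_\lambda(\varphi)$ are non-zero and the functional is non-zero on $\varphi(U)$. Take $W=\varphi(U)$.
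\end{proof}

\subsection{Reduction modulo a prime}

Invariant subspaces modulo $p$ give elementary abelian covers to which $\Gamma$ lifts; see \cite{MMP}. A new occurrence of $\lambda$ in such a cover amounts to a vanishing sum of roots of unity, as in the families of \cite{GM}. We show that definiteness excludes all such sums.

\begin{proposition}\label{prop:step}
Let $z$ be a cycle of $X$ not in $\C$. There is a connected cover $X'$ of $X$ such that:
\begin{enumerate}[\rm(i)]
\item $\Gamma$ lifts to a vertex-transitive subgroup of $\Aut(X')$;
\item every lift of a cycle in $\C$ is closed, and no lift of $z$ is closed;
\item the set of simple eigenvalues of $X'$ is $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta_1,\dots,\theta_w\in Z$ represent a basis of the space $W$ in Lemma~\ref{lem:definite}, and put $\Theta=(\theta_1,\dots,\theta_w)^T$. Since $W$ is invariant, for each $\gamma\in\Gamma$ there are an invertible matrix $M_\gamma$ and a function $h_\gamma\colon V(X)\to\alg^w$ with
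\begin{equation}\label{eq:lift}
\Theta(\gamma x,\gamma y)=M_\gamma\Theta(x,y)+h_\gamma(y)-h_\gamma(x).
\end{equation}

Let $\lambda\in\Lambda$. Expanding the determinant gives
\[
\det(\lambda I-A_\theta)=\sum_{c\in T_\lambda}a_c\,e^{{\rm i}\theta(c)},
\]
where $T_\lambda$ is a finite set of integer combinations of arcs and the $a_c$ are integers independent of $\theta$. Call a partition of $T_\lambda$ \emph{cancelling} if the $a_c$ sum to zero on each class. For a cancelling partition, the vectors $\Theta(c-c')$, with $c$ and $c'$ in a common class, span $\alg^w$. Otherwise some $\xi\ne0$ is orthogonal to all of them, and $\theta=\xi\cdot\Theta$ satisfies $\det(\lambda I-A_{t\theta})=0$ for all $t$. This contradicts Lemma~\ref{lem:form}, because $Q_\lambda$ is definite on $W$. For each $\lambda$ and each cancelling partition, select $w$ of these vectors with non-zero determinant.

Let $R\subset\alg$ be the unital ring generated by the entries of $\Theta$, of all $M_\gamma^{\pm1}$ and of all $h_\gamma$, by the inverses of the selected determinants, and by the inverse of a non-zero coordinate of $\Theta(z)$. It is finitely generated, so it lies in $\ints[\omega,1/e]$ for an algebraic integer $\omega$ and a positive integer $e$. The minimal polynomial of $\omega$ has a root modulo infinitely many primes. Hence there is a unital homomorphism $R\to\F_p$ for some odd prime $p$ larger than every $|T_\lambda|$. We denote it by a bar.

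Let $X'$ have vertex set $V(X)\times\F_p^w$, with $(x,v)$ adjacent to $(y,v+\bar\Theta(x,y))$ whenever $x\sim y$. By \eqref{eq:lift}, the map $(x,v)\mapsto(\gamma x,\bar M_\gamma v+\bar h_\gamma(x))$ is an automorphism. So are the translations of $\F_p^w$, and (i) follows. Statement (ii) holds since $\bar\Theta(C)=0$ for $C\in\C$, while $\bar\Theta(z)\ne0$.

Decomposing by the characters of $\F_p^w$, we see that the spectrum of $X'$ is the union of the spectra of the matrices $A^{(\xi)}=A_{2\pi\xi\cdot\bar\Theta/p}$, for $\xi\in\F_p^w$. Here $A^{(0)}=A$. Suppose that $\lambda\in\Lambda$ is an eigenvalue of $A^{(\xi)}$. Then
\[
\sum_{j\in\F_p}b_j\,e^{2\pi{\rm i}j/p}=0,\qquad\text{where}\quad b_j=\sum_{c\,:\,\xi\cdot\bar\Theta(c)=j}a_c.
\]
Since $1+x+\dots+x^{p-1}$ is irreducible over the rationals, the integers $b_j$ are all equal. Since $p>|T_\lambda|$, one of them is an empty sum. So the values of $\xi\cdot\bar\Theta$ define a cancelling partition of $T_\lambda$. The reductions of the $w$ vectors selected for this partition form a basis of $\F_p^w$, and $\xi$ is orthogonal to them. Hence $\xi=0$.

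Thus every $\lambda\in\Lambda$ is simple in $X'$. This includes the degree, so $X'$ is connected. For $\xi\ne0$, the Hermitian matrices $A^{(\xi)}$ and $A^{(-\xi)}$ are complex conjugates and have the same spectrum. As $p$ is odd, they contribute no simple eigenvalues. This proves (iii).
\end{proof}

\subsection{Removing short cycles}

\begin{theorem}\label{thm:covers}
Let $X$ be a connected graph, let $\Gamma\le\Aut(X)$ be vertex-transitive, and let $\C$ satisfy {\bf(A)}. For every $g$, there is a connected cover $Y$ of $X$ such that:
\begin{enumerate}[\rm(i)]
\item $\Gamma$ lifts to a vertex-transitive subgroup of $\Aut(Y)$;
\item the cycles in $\C$ lift to cycles of the same length, and all other cycles of $Y$ are longer than $g$;
\item $X$ and $Y$ have the same simple eigenvalues.
\end{enumerate}
\end{theorem}

\begin{proof}
If every cycle of $X$ is in $\C$, take $Y=X$. Otherwise let $z$ be a shortest cycle not in $\C$, and let $\ell$ be its length. Take $X'$ from Proposition~\ref{prop:step}, and let $\C'$ consist of the lifts of the cycles in $\C$. The eigenvectors for the simple eigenvalues of $X'$ are lifted from $X$. So $\C'$ satisfies {\bf(A)} for the lifted group.

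Let $z'\notin\C'$ be a cycle of $X'$ of length at most $\ell$. Its projection is a closed walk without backtracking. If the projection were not a cycle, some proper subwalk would be a cycle shorter than $\ell$. That cycle would be in $\C$ and would lift to a closed proper subwalk of $z'$, which is impossible. So $z'$ projects bijectively onto a cycle outside $\C$. This cycle has length $\ell$ and differs from $z$.

Distinct such cycles through a fixed vertex above $z$ have distinct projections. Thus the number of cycles of length $\ell$ through a vertex, not counting those of the distinguished family, has strictly decreased, and no shorter ones have appeared. After finitely many repetitions $\ell$ increases, and eventually it exceeds $g$.
\end{proof}

Taking $\C$ to be empty, we obtain the following.

\begin{corollary}\label{cor:girth}
Every connected vertex-transitive graph has connected vertex-transitive covers of arbitrarily large girth with exactly the same simple eigenvalues.
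\end{corollary}

\section{Cubic graphs of type $C(m,k)$}\label{sec:cubic}

Let $X$ be a cubic vertex-transitive graph with $1$ as a simple eigenvalue. By \eqref{eq:ps}, the edges with $\eps_1=-1$ form a perfect matching and the edges with $\eps_1=1$ form a $2$-factor. Both are invariant under $\Aut(X)$. The graph is of type $C(m,k)$ when this $2$-factor consists of $2m$ cycles of length $k$.

\begin{theorem}\label{thm:types}
Let $k\ge3$.
\begin{enumerate}[\rm(i)]
\item If there is a graph of type $C(\cdot,k)$, then there are infinitely many. Moreover, for every $g$ there is one in which all cycles, other than those of the $2$-factor, are longer than $g$.
\item If $4\nmid k$, then there are infinitely many graphs of type $C(\cdot,k)$.
\item There is no graph of type $C(\cdot,4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $X$ be of type $C(m,k)$, and let $\C$ be the set of cycles of its $2$-factor. We check {\bf(A)} with $\Gamma=\Aut(X)$. The condition on signs is clear for $\lambda\in\{3,1,-3\}$. Suppose that $-1$ is simple. The edges with $\eps_{-1}=1$ form an invariant perfect matching, which is either contained in the $2$-factor or disjoint from it. As in \cite[Section 3]{GM}, the first case cannot occur. Indeed, $\eps_1\eps_{-1}$ would take the values $1,-1,1$ at every vertex. The entrywise product of $\Zv_1$ and $\Zv_{-1}$ would then be an eigenvector for $1$ which is not a multiple of $\Zv_1$. Hence $\eps_{-1}=-1$ on the $2$-factor, and {\bf(A)} holds.

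In the cover given by Theorem~\ref{thm:covers}, the eigenvector for $1$ is the lift of $\Zv_1$, so the cover is of type $C(\cdot,k)$. A cubic graph has a cycle outside any given $2$-factor, so the cover has more than $g$ vertices.

(ii) The prism over a $k$-cycle has the eigenvalues $2\cos(2\pi j/k)\pm1$. As noted in \cite{GM}, the eigenvalue $1$ is simple when $4\nmid k$. The prism is then of type $C(1,k)$, and (i) applies.

(iii) Suppose that $X$ is of type $C(m,4)$ and has $n$ vertices. Write $A=C+M$, where $C$ and $M$ are the adjacency matrices of the $2$-factor and the matching. A $4$-cycle has nullity $2$, so $\ker C$ has dimension $n/2$. So does $\ker(M-I)$. Since $C\Zv_1=2\Zv_1$ and $M\Zv_1=-\Zv_1$, both kernels lie in $\Zv_1^\perp$, which has dimension $n-1$. They therefore share a non-zero vector $\Zu$. Then $A\Zu=\Zu$ and $\Zu\perp\Zv_1$, so $1$ is not simple.
\end{proof}

We have not decided whether graphs of type $C(\cdot,k)$ exist for $k=8,12,16,\dots$. By part (i), one example for any of these values would give infinitely many.

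\appendix

\section{Walsh coefficients of Boolean functions}\label{app:walsh}

Here we prove Theorem~\ref{thm:walsh}. When $\mu$ is the point mass at $1$, bent functions give the result for even $r$, and for odd $r$ it follows from Schmidt's proof of the Patterson--Wiedemann conjecture \cite{S19}. Our argument does not use these results. We first construct functions whose non-zero coefficients are, on average, close to a prescribed absolute value. We then combine them by the standard device of concatenating functions with disjoint spectra.

\begin{lemma}\label{lem:level}
Let $\alpha,\eps>0$. For every sufficiently large integer $j$, there are a Boolean function $g$ and a real function $h$, on a common space, such that $\|g-h\|\le\eps$, $\|h\|\le1$, and every non-zero coefficient of $h$ is $\pm\alpha2^{-j}$.
\end{lemma}

\begin{proof}
The function $(-1)^{yz}$ on $\F_2^2$ has four coefficients $\pm\frac12$. Multiplying $g$ and $h$ by it, in new variables, increases $j$ by one. So it suffices to find one $j$, and we may assume $\frac12<\alpha\le1$.

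Choose $m\ge2$ so that $\eta=2^{1-m}$ satisfies $3\eta\le\eps^2$. Let $g_0$ be the function on $\F_2^m$ equal to $-1$ at $0$ and to $1$ elsewhere. Then $\hat g_0(0)=1-\eta$, and $\hat g_0(u)=-\eta$ for $u\ne0$. Let $w_1,\dots,w_J$ list every non-zero vector of $\F_2^m$ exactly $m-1$ times. With new variables $y_i\in\F_2$ and $z_i\in\F_2^m$, define the Boolean function
\[
g_1=(-1)^{\sum_iy_i(w_i\cdot z_i)}\,g_0\Bigl(x+\sum_iy_iz_i\Bigr)=\sum_u\hat g_0(u)(-1)^{u\cdot x}\prod_{i=1}^J(-1)^{y_i((u+w_i)\cdot z_i)}.
\]
The $i$th factor in the product equals $1$ if $u=w_i$. Otherwise it has exactly four non-zero coefficients, each $\pm\frac12$. The terms for different $u$ have disjoint spectra. The non-zero coefficients arising from $u=0$ are $\pm(1-\eta)2^{-J}$. Those arising from $u\ne0$ are $\pm\eta2^{-(J-m+1)}=\pm2^{-J}$, and the sum of their squares is $1-(1-\eta)^2\le2\eta$.

Let $t$ be the largest integer with $(1-\eta)^t\ge\alpha$. Then $t\eta\le1$. Let $g$ be the product of $t$ copies of $g_1$ in disjoint sets of variables. Each non-zero coefficient has the form
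\[
\hat g(v)=\pm(1-\eta)^{t-i(v)}2^{-Jt},
\]
where $i(v)$ counts the copies contributing a factor $\pm2^{-J}$. Under the probability distribution $\hat g(v)^2$, the variable $i(v)$ is binomial with mean at most $2\eta t\le2$.

Define $h$ by replacing each non-zero coefficient of $g$ by $\pm\alpha2^{-Jt}$, keeping its sign. The ratio $\hat h(v)/\hat g(v)$ lies between $(1-\eta)^{i(v)+1}$ and $1$. Hence $\|h\|\le1$ and
\[
\|g-h\|^2\le\sum_v\hat g(v)^2\bigl(1-(1-\eta)^{i(v)+1}\bigr)\le\eta\sum_v\hat g(v)^2\,(i(v)+1)\le3\eta.\qedhere
\]
\end{proof}

The next lemma is the well-known binary form of Szemer\'edi's cube lemma.

\begin{lemma}\label{lem:cube}
Let $\delta>0$ and $m\ge0$. If $R$ is sufficiently large, every set $S\subseteq\F_2^R$ of density at least $\delta$ contains an affine subspace of dimension $m$.
\end{lemma}

\begin{proof}
The case $m=0$ is clear. Since $\sum_v|S\cap(S+v)|=|S|^2$, for large $R$ some $v\ne0$ makes $S\cap(S+v)$ have density at least $\delta^2/2$. This set is a union of cosets of $\{0,v\}$, and we apply induction on $m$ in the quotient.
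\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walsh}]
Weak convergence is metrizable, so it suffices to approximate $\mu$ to any given accuracy for all large $r$. We may treat the two parities of $r$ separately. By discretizing $\mu$, moving a little mass to $0$ and rescaling, we may assume that $\mu$ has mass $p_0>0$ at $0$ and masses $p_1,\dots,p_K$ at distinct points $a_1,\dots,a_K>0$, where $\sum_ip_ia_i^2=1$.

Let $0<\eps<1$. Apply Lemma~\ref{lem:level} with $\alpha=a_i$ if $r$ is even, and with $\alpha=a_i/\sqrt2$ if $r$ is odd. We obtain a fixed integer $D\equiv r\pmod2$ and pairs $g_i,h_i$ such that the non-zero coefficients of $h_i$ are $\pm a_i2^{-D/2}$. After adding unused variables, all these functions are defined on the same space $\F_2^m$. The support $\Sigma_i$ of $\hat h_i$ has size $2^D\|h_i\|^2/a_i^2$.

Put $R=(r+D)/2$ and $T=(r-D)/2$. Assign an index $i(y)$ to each $y\in\F_2^T$ so that index $i$ is used with frequency $p_ia_i^2+o(1)$ as $r\to\infty$. Then
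\[
\sum_y|\Sigma_{i(y)}|\le(1-p_0+o(1))\,2^R.
\]
We choose injective affine maps $\varphi_y\colon\F_2^m\to\F_2^R$, one at a time, so that the sets $\varphi_y(\Sigma_{i(y)})$ are pairwise disjoint. This is possible by Lemma~\ref{lem:cube}, because the unused part of $\F_2^R$ always has density at least $p_0/2$.

Define $g$ on $\F_2^R\times\F_2^T$ by
\[
g(x,y)=\sum_{u\in\F_2^m}\hat g_{i(y)}(u)(-1)^{\varphi_y(u)\cdot x},
\]
and define $h$ from the $h_i$ in the same way. If $\varphi_y(u)=Pu+c$, then $g(x,y)=(-1)^{c\cdot x}g_{i(y)}(P^{\top}x)$, so $g$ is Boolean. Parseval's identity for each fixed $y$ gives $\|g-h\|\le\eps$.

For $v\in\F_2^R$, at most one of the functions $h(\cdot,y)$ has a non-zero coefficient at $v$. So for every $w\in\F_2^T$ we have
\[
2^{r/2}|\hat h(v,w)|=2^{r/2}\,2^{-T}a_{i(y)}2^{-D/2}=a_{i(y)}\qquad\text{if }v\in\varphi_y(\Sigma_{i(y)}),
\]
and $\hat h(v,w)=0$ if $v$ lies in none of these sets. The value $a_i$ thus occurs with frequency $p_i\|h_i\|^2+o(1)$, where $1-\eps\le\|h_i\|\le1$. Finally, the mean square of $2^{r/2}(\hat g-\hat h)$ is at most $\eps^2$. So $2^{r/2}\hat g$ and $2^{r/2}\hat h$ differ by more than $\sqrt\eps$ on a set of density at most $\eps$. Taking $\eps$ small gives the required approximation.
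\end{proof}

\end{document}
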